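\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\trip}{\mathsf{trip}}
\newcommand{\prom}{\mathsf{prom}}
\newcommand{\ua}{\underline{a}}
\newcommand{\as}{\underline{a}_\star}

\title{A cellular obstruction for $\mathfrak{sl}_r$ web bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $r\geq 6$ there are spaces of $U_q(\mathfrak{sl}_r)$-invariants in which no web basis is cellular for all cuts of the boundary, or even compatible with all clasps. We apply this to the fully reduced hourglass plabic graphs of Gaetz, Pechenik, Pfannerer, Striker and Swanson, which were proposed as a source of web bases in all ranks. For every $r$, we prove that the trip permutations of such a graph are the promotion permutations of a rectangular tableau. For every $r\geq6$, we prove that almost no tableau arises in this way, and that the fully reduced graphs fail to span an explicit eight-dimensional invariant space. The hourglass bases, known for $r\leq4$, therefore do not extend to any $r\geq6$.
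\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be the vector representation of $U_q(\mathfrak{sl}_r)$ over $\C(q)$, and let $\Lambda^a$ be its $a$-th exterior power. For a \emph{type} $\ua=(a_1,\dots,a_n)$ with $0<a_j<r$, consider the invariant space
\[
\Inv(\ua):=\big(\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_n}\big)^{U_q(\mathfrak{sl}_r)}.
\]
It is spanned by planar graphs in a disc, called \emph{webs}, and all relations between them are known \cite{CKM}. A \emph{web basis} is a basis each of whose elements is a single web. The type $(1,\dots,1)$, written $1^n$, is called \emph{standard}.

An interval $J$ of the boundary circle turns an invariant $x$ into an intertwiner with values in $\bigotimes_{j\in J}\Lambda^{a_j}$. Let $\E_J(x)$ be its image. For a weight $\mu$, set
\[
\K(J,\mu):=\{x\in\Inv(\ua):\ \mu\text{ is not a weight of }\E_J(x)\}.
\]
We call these subspaces \emph{cell ideals}. They consist of the invariants that pass, at $J$, through a bottleneck too narrow to carry $\mu$. If $\mu_J$ is the highest weight of $\bigotimes_{j\in J}\Lambda^{a_j}$, then $\K(J,\mu_J)$ is the kernel of the \emph{clasp} on $J$, i.e.\ of the projection onto the top summand.

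For $r=2$, each cell ideal is spanned by the non-crossing matchings with fewer than a given number of arcs leaving $J$. One basis thus serves all intervals at once. Kuperberg's basis for $r=3$ has the same property, through his minimal cut paths \cite{Kup} and the growth algorithm of \cite{KK}. Gainutdinov, Jacobsen and Li \cite{GJL} recently developed this into an explicit cellular structure. We isolate the property as follows.

\begin{definition}\label{def:cellular}
A basis of $\Inv(\ua)$ is \emph{cellular at $J$} if every $\K(J,\mu)$ is spanned by a subset of it. It is \emph{compatible with the clasp on $J$} if this holds for $\mu=\mu_J$.
\end{definition}

For general $r$, web bases were constructed by Westbury \cite{Wes}, Fontaine \cite{Fon} and Elias \cite{Eli}. They depend on a base point and are not invariant under rotation. An intrinsic, rotation-invariant basis for $r=4$ was found by Gaetz, Pechenik, Pfannerer, Striker and Swanson \cite{G1}, and its clasped version by Enugandla and Gaetz \cite{EG}. It consists of \emph{fully reduced hourglass plabic graphs}. These are matched with rectangular tableaux by the rule $\trip_\bullet=\prom_\bullet$: the trip permutations of the graph are the promotion permutations of the tableau.

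The same description holds for $r\leq3$ \cite{PPR,HR}, and for tableaux with two columns and any number of rows \cite{Fra,G2}. That it should persist in higher rank is the guiding principle of \cite[Sec.\,1.1]{G1}, and extending it to all $r$ is the aim of the programme pursued in \cite{G1,G2}. We settle this problem in the negative.

\subsection{Main results}

The first result concerns arbitrary webs, with no reducedness assumption. Put
\[
\as:=(r-2,\ 3,\ r-2,\ 1,\ r-1,\ 1).
\]
For $r\geq6$ the space $\Inv(\as)$ has dimension eight.

\begin{theorem}[Section \ref{sec:nogo}]\label{thm:nogo}
Let $r\geq6$.
\begin{enumerate}
\item No web basis of $\Inv(\as)$ is compatible with all four clasps on $\{1,2\}$, $\{2,3\}$, $\{3,4,5\}$ and $\{5,6,1\}$.
\item For $d\geq3$, no web basis of $\Inv(1^{rd})$ is cellular at every interval.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rotation}
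Let $r\geq6$ and $d\geq3$. A web basis of $\Inv(1^{rd})$ that is cellular at all intervals $[1,j]$ is not rotation-invariant, even up to scalars.
\end{corollary}

The corollary applies to the bases of \cite{Wes,Fon,Eli}, however the choices in their construction are made (Remark \ref{rmk:count}).

The second result is positive. It establishes one half of the principle $\trip_\bullet=\prom_\bullet$ in every rank. A web \emph{realizes} a tableau $T$ if it has leading term $T$ and its bottlenecks are no wider than $T$ prescribes; see Definition \ref{def:realize}.

\begin{theorem}[Theorem \ref{thm:reduced}]\label{thm:intro-reduced}
Let $r\geq2$. Every fully reduced hourglass plabic graph $G$ of standard type realizes a rectangular standard tableau $T$, and $\trip_\bullet(G)=\prom_\bullet(T)$.
\end{theorem}

The other half fails. Let $T_\star$ be the $r\times3$ standard tableau defined in Appendix \ref{app}. For $r=6$ it is the transpose of
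\[
\begin{matrix}1&2&3&4&7&11\\5&6&9&10&12&17\\8&13&14&15&16&18.\end{matrix}
\]

\begin{theorem}[Section \ref{sec:missing}]\label{thm:missing}
Let $r\geq6$.
\begin{enumerate}
\item The fully reduced hourglass plabic graphs of type $\as$ do not span $\Inv(\as)$.
\item No fully reduced hourglass plabic graph has $\trip_\bullet=\prom_\bullet(T_\star)$.
\item Among the $r\times d$ standard tableaux $T$, the proportion for which some fully reduced graph has $\trip_\bullet=\prom_\bullet(T)$ tends to zero exponentially as $d\to\infty$.
\end{enumerate}
\end{theorem}

We now describe the mechanism. The decisive step of \cite[Sec.\,4.3]{GJL} detects membership of a cell ideal from the monomials in the tensor expansion of a web. There it is used to show that cell ideals are spanned by webs. We apply it to four overlapping intervals at once. Monomials of a web are boundary values of edge colourings, and planarity produces new colourings from old ones. Once six colours are available, a web containing a certain monomial is forced out of one of the four ideals. A linear combination of two hexagons contains that monomial and stays in all four.

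Several ingredients come from earlier work. Linear relations between hexagons are the Kekul\'e relations of Kim and Morrison; see \cite[Sec.\,2.2]{CKM}. Our recolourings use Kempe chains and the lattice of height functions \cite{Thu,Pro}. The colourings of Section \ref{sec:reduced} are modelled on the separation labelling defined for $r=4$ in \cite{G1}. For a single colour they are the extremal matchings of a reduced plabic graph \cite{Pos,MS}.

\paragraph{Specializations.} All proofs hold unchanged at $q=1$. Theorem \ref{thm:missing}(1) holds over every field and for every invertible $q$. Indeed, it rests on a coefficient that vanishes on all fully reduced graphs and equals $\pm q^k$ on one hexagon.

\subsection{Outlook}

\paragraph{The case $r=5$.} Every tableau with at most four rows, or with at most two columns, comes from a fully reduced graph \cite{G1,G2}. Our counterexample therefore has the least possible number of columns. Exactly one value of $r$ remains, and we do not decide it.

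\begin{question}
Does every $5\times d$ standard tableau come from a fully reduced hourglass plabic graph?
\end{question}

\paragraph{Weaker requirements.} Theorem \ref{thm:nogo} does not exclude rotation-invariant web bases that give up cellularity. Nor does it concern bases whose elements are linear combinations of webs, such as the theta bases of \cite{CHW}. It would be interesting to know whether adding finitely many new vertices, starting with the invariant of Proposition \ref{prp:x}, restores a cellular calculus for fixed $r$.

\subsection{A list of notations}

We abbreviate a set such as $\{1,3,5\}$ to $135$. A vector in $\Z^r$ is \emph{dominated} by a partition $\lambda$ of the same size if, for every $t$, any $t$ of its entries sum to at most $\lambda_1+\dots+\lambda_t$.

\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
Notation&Description&Definition\\\hline
$m(e)$, $[W]$&Edge multiplicity, invariant of a web&Section \ref{sec:webs}\\\hline
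$\partial M$&Boundary of a matching&Section \ref{sec:webs}\\\hline
$\lambda_T(J)$&Shape of a tableau on an interval&Section \ref{sec:tableaux}\\\hline
$\xi$, $H_z$&The test monomial, the hexagons&Section \ref{sec:obstruction}\\\hline
$\pi_t$&The $t$-th trip permutation, lifted to $\Z$&Section \ref{sec:outline}\\\hline
$S_1,\dots,S_8$, $T_\star$&Tableaux attached to $\as$&Appendix \ref{app}\\\hline
\end{tabular}
\end{center}

\section{Colouring webs}

This section translates cell ideals into conditions on colourings. We fix the model of webs in Section \ref{sec:webs}, recall two ways of changing a colouring in Section \ref{sec:recolour}, and introduce tableaux in Section \ref{sec:tableaux}.

\subsection{Webs and cell ideals}\label{sec:webs}

We use the model of \cite{FLL,G1}, whose webs agree up to sign with those of \cite{CKM}.

\begin{definition}
A \emph{web} of type $\ua$ is a finite bipartite graph embedded in a disc, with positive integer edge multiplicities $m(e)$ that sum to $r$ at each internal vertex. Its boundary vertices $1,\dots,n$ are black and are numbered clockwise. Vertex $j$ has a single edge, of multiplicity $a_j$. Parallel edges are allowed.
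\end{definition}

A \emph{matching} is a set $M$ of edges covering each internal vertex exactly once. Its \emph{boundary} $\partial M$ is the set of boundary vertices it covers. A \emph{colouring} is a tuple of matchings $(M_1,\dots,M_r)$ such that each edge $e$ lies in exactly $m(e)$ of them. Counting vertices of each colour gives $|\partial M_c|=(a_1+\dots+a_n)/r$.

The monomials of $\Lambda^{a_1}\otimes\dots\otimes\Lambda^{a_n}$ are indexed by tuples $(I_1,\dots,I_r)$ of subsets of $\{1,\dots,n\}$ in which each $j$ occurs $a_j$ times. Here the $j$-th factor is the wedge of the basis vectors $v_c$ with $j\in I_c$. The \emph{content on $J$} of a monomial is the vector $(|I_c\cap J|)_c$. We apply the same words to a colouring through its boundary $(\partial M_1,\dots,\partial M_r)$.

The invariant $[W]$ of a web is a sum over its colourings, each contributing its boundary monomial with a coefficient $\pm q^k$ \cite[Sec.\,2]{G1}. At $q=1$, colourings with equal boundary contribute with equal sign \cite[Sec.\,5]{FLL}. Hence
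\begin{equation}\label{eq:support}
\text{a monomial occurs in }[W]\iff\text{it is the boundary of a colouring of }W.
\end{equation}

The next lemma is the form in which we use the idea of \cite[Sec.\,4.3]{GJL}.

\begin{lemma}\label{lem:ideal}
An invariant lies in $\K(J,\mu)$ if and only if none of its monomials has content $\mu$ on $J$. The space $\K(J,\mu)$ is unchanged when the entries of $\mu$ are permuted.
\end{lemma}
\begin{proof}
Rotation shifts each monomial cyclically and multiplies it by a non-zero scalar. We may therefore assume $J=[1,j]$. Write $x=\sum_u x_u\otimes u$, where $u$ runs over the monomials of the factors outside $J$. The $x_u$ are weight vectors and span $\E_J(x)$, which proves the first claim. The second holds because $\E_J(x)$ is a submodule.
\end{proof}

\subsection{Kempe chains and height functions}\label{sec:recolour}

The symmetric difference of two matchings $M,M'$ is a disjoint union of cycles and paths. The paths are the \emph{Kempe chains}. They form a non-crossing pairing of $\partial M\mathbin{\triangle}\partial M'$. Exchanging two colours along one of their chains turns a colouring into a colouring.

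Fix a matching $O$. A \emph{height function} of a matching $M$ is an integer function on the faces that increases by $1_M(e)-1_O(e)$ when an edge $e$ is crossed with its black end on the left. These increments sum to zero around each internal vertex. So a height function exists, and it is unique up to a constant. If $F_j$ is the face along the boundary arc from $j$ to $j+1$, then
\begin{equation}\label{eq:height}
h(F_j)-h(F_{j-1})=1_{\partial M}(j)-1_{\partial O}(j).
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $h,h'$ be height functions of two matchings in a colouring. Then their pointwise maximum $h\vee h'$ and minimum $h\wedge h'$ are height functions of matchings. Substituting these for the original two gives a colouring.
\end{lemma}
\begin{proof}
An integer function is the height function of a matching exactly when its increment across each $e$ lies in $\{-1_O(e),1-1_O(e)\}$. The increments of $h\vee h'$ and $h\wedge h'$ lie between those of $h$ and $h'$. Finally, $h\vee h'+h\wedge h'=h+h'$, so each edge is used as often as before.
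\end{proof}

\subsection{Tableaux}\label{sec:tableaux}

We refer to \cite[Ch.\,7, App.\,1]{Sta} for jeu de taquin and Schensted's theorem. By Pieri's rule, $\dim\Inv(1^{rd})$ is the number of standard tableaux $T$ with $r$ rows and $d$ columns. The \emph{word} $w(T)$ records the row of each entry, and we regard it as a monomial.

For $J=[i,j]\subseteq[1,rd]$, let $\lambda_T(J)$ be the shape obtained by rectifying the restriction of $T$ to $J$. It depends only on the part of $w(T)$ in the positions $J$.

\begin{definition}\label{def:realize}
A web of type $1^{rd}$ \emph{realizes} $T$ if
\begin{enumerate}
\item it has a colouring with boundary $w(T)$;
\item for every interval $J\subseteq[1,rd]$, the content on $J$ of each of its colourings is dominated by $\lambda_T(J)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:count}\normalfont
By the Littlewood--Richardson rule, $\dim\K(J,\mu)$ is the number of $T$ such that $\lambda_T(J)$ does not dominate $\mu$. So a web basis $(W_T)$ is cellular at $J$ as soon as each $W_T$ satisfies condition 2 for this $J$. In \cite{Wes,Fon,Eli}, the web $W_T$ is built with a cut of weight $\lambda_T([1,j])$ around its first $j$ boundary vertices. Those bases are therefore cellular at every $[1,j]$.
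\end{remark}

\section{The obstruction}\label{sec:obstruction}

In this section $r\geq6$. We reduce Theorem \ref{thm:nogo} to two propositions, which are proved in Sections \ref{sec:planar} and \ref{sec:hexagons}. The theorem is deduced in Section \ref{sec:nogo}.

\subsection{Wide monomials}

Let $\K_1,\dots,\K_4\subset\Inv(\as)$ be the kernels of the clasps on $\{1,2\}$, $\{2,3\}$, $\{3,4,5\}$ and $\{5,6,1\}$. A monomial $(I_1,\dots,I_r)$ of type $\as$, with all $|I_c|=3$, is called \emph{wide} if it satisfies one of the following:
\begin{itemize}
\item[(W1)] two of the $I_c$ are disjoint from $\{1,2\}$;
\item[(W2)] two of the $I_c$ are disjoint from $\{2,3\}$;
\item[(W3)] both $126$ and $345$ occur among the $I_c$;
\item[(W4)] both $234$ and $156$ occur among the $I_c$.
\end{itemize}
Condition (W$i$) says that the sets of colours at the boundary vertices of the $i$-th interval $J$ are nested. Equivalently, the content on $J$ is a permutation of $\mu_J$. By Lemma \ref{lem:ideal}, $\K_i$ consists of the invariants with no monomial satisfying (W$i$).

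Our test monomial is
\[
\xi:=(345,\ 156,\ 123,\ 125,\ 235,\ \underbrace{135,\dots,135}_{r-5}).
\]

\begin{proposition}\label{prp:planar}
A web that has a colouring with boundary $\xi$ also has a colouring with wide boundary.
\end{proposition}

\begin{proposition}\label{prp:x}
The monomial $\xi$ occurs in some $x\in\K_1\cap\K_2\cap\K_3\cap\K_4$.
\end{proposition}

\subsection{Proof of Proposition \ref{prp:planar}}\label{sec:planar}

Call the first six matchings of the colouring $A,B,C,D,E,O$, so that $\partial O=135$. The existence of $O$ is where we need $r\geq6$. We use the same letters for their height functions relative to $O$. By \eqref{eq:height}, they can be normalized to have the following values on $(F_1,\dots,F_6)$. The right half of the table follows from the left half.
\[
\begin{array}{c|c|c||c|c|c}
&\text{boundary}&\text{heights}&&\text{boundary}&\text{heights}\\\hline
A&345&(0,0,0,1,1,1)&B\vee C&136&(1,1,1,1,0,1)\\
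B&156&(1,1,0,0,0,1)&A\wedge C&134&(0,0,0,1,0,0)\\
C&123&(0,1,1,1,0,0)&X:=A\vee(B\wedge C)&245&(0,1,0,1,1,1)\\
O&135&(0,0,0,0,0,0)&Y:=B\wedge(A\vee C)&236&(0,1,0,0,0,1)
\end{array}
\]
By Lemma \ref{lem:lattice}, we may replace $(A,B,C)$ by any of the following triples, keeping all other colours:
\begin{align*}
&\text{(i)}\ (A,\ B\vee C,\ B\wedge C),&&\text{(ii)}\ (X,\ B\vee C,\ A\wedge B\wedge C),\\
&\text{(iii)}\ (B,\ A\wedge C,\ A\vee C),&&\text{(iv)}\ (Y,\ A\wedge C,\ A\vee B\vee C).
\end{align*}
Suppose that no colouring has wide boundary.

\textbf{Step 1: the chains of $X$ and $O$.} First consider $B\vee C$ and $D$, with boundaries $136$ and $125$. Their chains pair the points $2,3,5,6$. If $3$ were joined to $2$, an exchange in (i) would produce $126$ alongside $\partial A=345$, which is (W3). So $3$ is joined to $5$. The exchange along this chain produces $156$ and $123$.

The chains of $X$ and $O$ pair the points $1,2,3,4$. If $1$ were joined to $2$, an exchange would produce $145$ and $235$. In (ii) this exchange and the previous one involve four different colours, so both could be made. The result would contain $145$ and $156$, which is (W2). Hence a chain of $X$ and $O$ joins $2$ to $3$.

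\textbf{Step 2: the chains of $Y$ and $O$.} First consider $A\wedge C$ and $E$, with boundaries $134$ and $235$. Their chains pair the points $1,2,4,5$. If $1$ were joined to $2$, an exchange in (iii) would produce $234$ alongside $\partial B=156$, which is (W4). So $1$ is joined to $5$. The exchange along this chain produces $345$ and $123$.

The chains of $Y$ and $O$ pair the points $1,2,3,6$. If $2$ were joined to $3$, an exchange would produce $356$ and $125$. Making both exchanges in (iv) would give $345$ and $356$, which is (W1). Hence a chain of $Y$ and $O$ joins $1$ to $2$.

\textbf{Step 3: two curves that must meet.} Draw a curve from $F_1$ to $F_3$ closely alongside the chain found in Step 1. It crosses no edge of $X\mathbin{\triangle}O$, so $X=0$ on every face it visits. In the same way, Step 2 gives a curve from $F_6$ to $F_2$ along which $Y=1$.

The endpoints of the two curves alternate on the circle. After a small perturbation, the curves therefore meet inside a face. On that face $X<Y$. But $Y=(B\wedge A)\vee(B\wedge C)\leq X$ everywhere, a contradiction.\qed

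\subsection{Proof of Proposition \ref{prp:x}}\label{sec:hexagons}

For $z\in\{0,1\}$, let $H_z$ be the web of type $\as$ in Figure \ref{fig:hex}. An edge of multiplicity zero is erased.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small}]
\draw[gray,dashed] (0,0) circle (3.3);
\foreach \j in {1,...,6}{
 \coordinate (u\j) at ({210-60*\j}:1.5);
 \draw (u\j)--({210-60*\j}:3.3);
 \fill ({210-60*\j}:3.3) circle (2pt);
 \node at ({210-60*\j}:3.6) {$\j$};
 \node at ({210-60*\j}:1.1) {$u_{\j}$};}
\draw (u1)--(u2)--(u3)--(u4)--(u5)--(u6)--cycle;
\foreach \j in {1,3,5}{\fill (u\j) circle (2.5pt);
 \draw[fill=white] ({210-60*\j}:2.4) circle (2.5pt);}
\foreach \j in {2,4,6}{\draw[fill=white] (u\j) circle (2.5pt);}
\node at (120:1.6) {$z$};
\node at (1.05,1.65) {$r-3-z$};
\node at (0:1.9) {$z+1$};
\node at (1.05,-1.65) {$r-2-z$};
\node at (-0.95,-1.5) {$z+1$};
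\node at (180:2.25) {$r-2-z$};
\end{tikzpicture}
\caption{The hexagon $H_z$. The edges leading outwards from $u_1,\dots,u_6$ have multiplicities $2,3,2,1,1,1$.}\label{fig:hex}
\end{figure}

In a matching with boundary $I$, the vertex $u_j$ is covered by a side of the hexagon exactly when $j\notin I\mathbin{\triangle}135$. Writing $ij$ for the side $u_iu_j$, we obtain the following table. The sides are forced, except in the last column, where $12,34,56$ is the other possibility.
\[
\begin{array}{c|ccccccc}
I&345&156&123&125&235&356&135\\\hline
\text{sides}&23,56&12,45&34,61&45,61&34,56&23,45&23,45,61
\end{array}
\]
We make three observations, using \eqref{eq:support}.
\begin{enumerate}
\item \emph{Both $[H_0]$ and $[H_1]$ lie in $\K_2\cap\K_3\cap\K_4$.} A matching with boundary $126$ or $234$ would have to join two opposite vertices of the hexagon. A matching whose boundary avoids $\{2,3\}$ uses the side $12$, which has multiplicity at most one.
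\item \emph{The monomial $\xi$ occurs in $[H_1]$ but not in $[H_0]$.} Adding up the columns of the table gives exactly one colouring of $H_1$ with boundary $\xi$. The web $H_0$ has no matching with boundary $156$.
\item \emph{$[H_0]\notin\K_1$.} The table gives a colouring of $H_0$ with boundary
\[
(345,356,123,125,125,135,\dots,135).
\]
\end{enumerate}
By Lemma \ref{lem:eight}, $\K_1$ is a hyperplane. So $x:=[H_1]-\alpha[H_0]$ lies in $\K_1$ for a suitable scalar $\alpha$. This $x$ has the required properties.\qed

\subsection{Proof of Theorem \ref{thm:nogo}}\label{sec:nogo}

To pass to standard type, we divide an interval of length $3r$ into six consecutive \emph{blocks}, whose sizes are the entries of $\as$. Suppose that a colouring uses each colour three times in the interval, and at most once in each block. Recording the blocks met by each colour gives a monomial of type $\as$, which we call the \emph{pattern} of the colouring.

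\begin{lemma}\label{lem:close}
Let $W$ be a web of standard type with a colouring of pattern $\eta$ on some interval. Then there is a web $W'$ of type $\as$ such that $\eta$ occurs in $[W']$, and every monomial of $[W']$ is the pattern of a colouring of $W$ on that interval.
\end{lemma}
\begin{proof}
The boundary word outside the interval uses all colours equally often. At $q=1$ it therefore occurs in a product of determinants. Since webs span the invariants, it is the boundary of a colouring of some web. Reflect that web, exchange black and white, and glue it to $W$ along the complement of the interval.

Next, identify the boundary vertices of the $j$-th block to one internal black vertex. Join this vertex to a new white vertex by an edge of multiplicity $r-a_j$, where $a_j$ is the size of the block. Join the white vertex to a new boundary vertex by an edge of multiplicity $a_j$. Call the result $W'$. The given colouring extends to $W'$, and every colouring of $W'$ restricts to $W$.
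\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
If several subspaces are each spanned by a subset of a basis, then so is their intersection.

(1) Suppose that such a basis exists. Then the vector $x$ of Proposition \ref{prp:x} is a combination of webs lying in all four $\K_i$. One of these webs contains $\xi$, which contradicts Proposition \ref{prp:planar}.

(2) Apply the inclusions $\Lambda^a\subset V^{\otimes a}$ to $x$, and tensor on the right with $d-3$ quantum determinants. This gives $\hat x\in\Inv(1^{rd})$. Its monomials are obtained from those of $x$ by ordering the colours within each block and appending permutations of all $r$ colours.

Each of (W1)--(W4) depends only on the content on one interval, namely $\{1,2\}$, $\{2,3\}$, $\{3,4,5\}$ or $\{2,3,4\}$. By Lemma \ref{lem:ideal}, $\hat x$ lies in the cell ideals that forbid these contents on the corresponding unions of blocks. If a web basis were cellular at every interval, one of its webs would lie in all these ideals and have a colouring of pattern $\xi$. By Lemma \ref{lem:close} and Proposition \ref{prp:planar}, that web also has a colouring of wide pattern, a contradiction.
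\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rotation}]
Rotation carries $\K(J,\mu)$ to $\K(J+1,\mu)$. A rotation-invariant basis that is cellular at all $[1,j]$ is thus cellular at every interval.
\end{proof}

\section{Bottlenecks of fully reduced graphs}\label{sec:reduced}

This section proves Theorem \ref{thm:intro-reduced} for all $r\geq2$. It is independent of Section \ref{sec:obstruction}.

\subsection{Statement and outline}\label{sec:outline}

We recall the definitions of \cite[Sec.\,2]{G2}. An \emph{hourglass plabic graph} is a web in which each edge $e$ is drawn as $m(e)$ \emph{strands}. These are twisted so that their clockwise order is the same at both ends.

Let $G$ be such a graph of type $1^n$, and let $0<t<r$. A \emph{$t$-segment} is a walk along strands that takes the $t$-th leftmost turn at white vertices and the $t$-th rightmost turn at black ones. Walks that loop inside a single edge are disregarded. The $t$-segment starting at the boundary vertex $i$ ends at $\trip_t(G)(i)$.

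Two segments have an \emph{essential intersection} along a maximal common subpath of the underlying graph if they cross there, or if the subpath contains a boundary vertex. The subpath may be a single vertex. An \emph{oriented double crossing} is a pair of essential intersections that both segments visit in the same order.

\begin{definition}[\cite{G2}]
The graph $G$ is \emph{fully reduced} if:
\begin{enumerate}
\item every component meets the boundary;
\item every segment runs between boundary vertices and visits no vertex twice;
\item no $t$-segment has an oriented double crossing with a $t$-segment or a $(t+1)$-segment.
\end{enumerate}
A graph of general type is fully reduced if it becomes so when each boundary edge is split into its strands.
\end{definition}

Promotion $\mathcal P$ deletes the entry $1$ of a tableau, rectifies, lowers all entries by one, and puts $n$ in the vacant cell. In an $r\times d$ tableau, exactly one entry moves from row $t+1$ to row $t$. If this entry is $k$ in the promotion of $\mathcal P^{i-1}(T)$, then $\prom_t(T)(i)\equiv k+i-1\pmod n$. These permutations determine $T$: the entry $j$ lies in the first $t$ rows exactly when $\prom_t(T)^{-1}(j)>j$.

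\begin{theorem}\label{thm:reduced}
Let $G$ be fully reduced of type $1^n$. Then $G$ realizes a rectangular standard tableau $T$ with $\trip_t(G)=\prom_t(T)$ for all $t$. Moreover, for every interval $J\subseteq[1,n]$, some colouring of $G$ has content $\lambda_T(J)$ on $J$.
\end{theorem}

Index the boundary vertices by $\Z$, periodically. Lift $\trip_t(G)$ to the bijection $\pi_t$ of $\Z$ with $i<\pi_t(i)<i+n$. For an interval $J\subset\Z$ with $|J|\leq n$, set
\[
\rho_t(J):=|J|-\#\{i:[i,\pi_t(i)]\subseteq J\},\qquad \rho_0(J):=0,\qquad\rho_r(J):=|J|.
\]
The proof has four parts. In Section \ref{sec:vertex} we order the segments through a vertex by their starting points. In Section \ref{sec:colourings} we use this order to build colourings whose first $t$ colours occur $\rho_t(J)$ times in $J$. In Section \ref{sec:bottleneck} we show that the segments are bottlenecks, so that no colouring does better. In Section \ref{sec:promotion} we recognize the resulting shapes as those of jeu de taquin.

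\subsection{The segments through a vertex}\label{sec:vertex}

Fix an internal vertex $v$, and pass to the universal cover of the disc punctured at $v$. There the strands at $v$ are numbered clockwise by $\Z$, and so are the boundary vertices. The deck transformation adds $r$ to the former numbers and $n$ to the latter.

A \emph{pair} is $(a,b)\in\Z^2$ with $a<b<a+r$. It is \emph{proper} if the strands $a$ and $b$ belong to different edges of $G$. A proper pair determines a $(b-a)$-segment $\ell(a,b)$ through $v$. This segment traverses strand $a$ from black to white, and strand $b$ from white to black.

A clockwise numbering of the strands at one end of an edge extends to a clockwise numbering at the other end. If we transport the numbering along $\ell(a,b)$ in this way, the segment uses strands $a$ and $b$ alternately throughout.

Follow $\ell(a,b)$ backwards from $v$ in the cover. We leave along strand $a$ if $v$ is white, and along strand $b$ if $v$ is black. Let $\sigma(a,b)\in\Z$ be the boundary vertex reached. Then $\sigma(a+r,b+r)=\sigma(a,b)+n$.

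\begin{lemma}\label{lem:monotone}
Let $(a,b)$ and $(a',b')$ be proper pairs with $a\leq a'$ and $b\leq b'$. Then $\sigma(a,b)\leq\sigma(a',b')$, with strict inequality if $a<a'$.
\end{lemma}
\begin{proof}
Write $\ell=\ell(a,b)$ and $\ell'=\ell(a',b')$. We treat two elementary steps and then combine them.

\textbf{Unit steps.} Let $(a',b')$ be $(a+1,b)$ or $(a,b+1)$. One segment is then a $t$-segment and the other a $(t+1)$-segment. Starting from $v$ in either direction, they alternately share a strand and use adjacent strands $c,c+1$, with $\ell'$ on $c+1$. They part when $c$ and $c+1$ belong to different edges.

If they part at both ends of their common subpath, then the clockwise order around that subpath is $\ell,\ell',\ell,\ell'$. Otherwise the subpath reaches the boundary. In both cases the intersection is essential. By full reducedness, no essential intersection precedes it on both segments.

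If the backward halves part, then $\ell'$ leaves on the clockwise side of $\ell$. Afterwards it neither crosses $\ell$ nor reaches the same boundary vertex. Hence $\sigma(a,b)<\sigma(a',b')$. If they never part, the two values are equal. This is impossible for $a'=a+1$, since the first edge of a segment has a single strand and is traversed from black to white.

\textbf{Diagonal steps.} Let $v$ have just two edges, let $a$ and $b$ be their last strands, and let $(a',b')=(a+1,b+1)$. Then $\ell$ and $\ell'$ are $t$-segments for the same $t$, and they traverse these edges in opposite directions. They stay together through any further vertices with two edges.

At the first vertex with at least three edges, on either side, $\ell'$ takes the first of the remaining strands and $\ell$ takes the last. These lie in different edges. So the intersection is essential as before, and the backward halves do not cross. They leave $v$ along adjacent strands, with $\ell'$ on the clockwise side. They reach different boundary vertices, because distinct $t$-segments have distinct starting points. Hence $\sigma(a,b)<\sigma(a',b')$.

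\textbf{The general case.} Let $v$ have $\delta\geq2$ edges. Number their lifts consecutively, and let $\beta(a)$ be the lifted edge containing strand $a$. Proper pairs are characterized by $0<\beta(b)-\beta(a)<\delta$. If only one coordinate has to change, all intermediate pairs are proper. If both have to change, then one of the two unit steps leads to a proper pair, except in the situation of a diagonal step. So $(a',b')$ is reached from $(a,b)$ by steps of the two kinds above.
\end{proof}

We extend $\sigma$ to all pairs, with real values. Its value at $(a,b)$ is the maximum of $\sigma(a',b')+\epsilon(a-a')$ over the proper pairs with $a'\leq a$ and $b'\leq b$. On proper pairs, $\sigma(a,b)-na/r$ is bounded. Together with Lemma \ref{lem:monotone}, this shows that for small $\epsilon>0$ the maximum exists and the values on proper pairs are unchanged. The extension has the same periodicity, and satisfies
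\begin{equation}\label{eq:sigma}
\sigma(a,b)<\sigma(a+1,b),\qquad\sigma(a,b)\leq\sigma(a,b+1)
\end{equation}
whenever both sides are defined.

\begin{corollary}\label{cor:fan}
For every $i$, we have $\pi_1(i)<\pi_2(i)<\dots<\pi_{r-1}(i)$.
\end{corollary}
\begin{proof}
Let $v$ be the white neighbour of $i$, numbered so that strand $0$ leads to $i$. The reverse of the $t$-segment from $i$ is $\ell(t,r)$. By Lemma \ref{lem:monotone},
\[
i=\sigma(0,1)<\sigma(1,r)<\dots<\sigma(r-1,r)<\sigma(r,r+1)=i+n.
\]
Hence $\pi_t(i)=\sigma(t,r)$.
\end{proof}

\subsection{A colouring for each base point}\label{sec:colourings}

Let $p\in\mathbb R$ and $0<t<r$. At each internal vertex $v$, set
\[
A_t(p):=\{a+1,\dots,a+t\},\qquad\text{where $a$ is maximal with }\sigma(a,a+t)\leq p.
\]
We regard $A_t(p)$ as a set of strands at $v$. Let $A_0(p)$ be empty, and let $A_r(p)$ consist of all strands. By \eqref{eq:sigma},
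\[
\sigma(a,a+t)\leq\sigma(a,a+t+1)<\sigma(a+1,a+t+1).
\]
Hence $A_t(p)\subset A_{t+1}(p)$. For an edge $e$ at $v$, let $y_t^p(e)$ be the number of its strands that lie in $A_t(p)$.

\begin{lemma}\label{lem:colouring}
The number $y_t^p(e)$ is the same at both ends of an internal edge. The differences $y_t^p-y_{t-1}^p$, for $1\leq t\leq r$, form a colouring $c_p$. If $p\in\Z$ and $J=[p+1,j]$ with $|J|\leq n$, then the first $t$ colours of $c_p$ occur $\rho_t(J)$ times in $J$.
\end{lemma}
\begin{proof}
Fix $0<t<r$. When $p$ increases and reaches $\sigma(a,a+t)$, the set $A_t(p)$ loses strand $a$ and gains strand $a+t$. If the pair is not proper, no value of $y_t^p$ changes. So $y_t^p$ changes only when $p$ reaches an integer $i$, and only along the $t$-segment starting at $i$. It drops by one on the edges traversed from black to white, and rises by one on the others.

The counts at the two ends of an edge $e$ thus differ by a constant. As $p$ varies, $A_t(p)$ runs through all sets of $t$ consecutive strands. Both counts therefore have minimum $\max(0,m(e)+t-r)$, so they agree. The second claim follows because the sets $A_t(p)$ are nested.

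On the boundary edge $j$, the value drops to $0$ at $p\equiv j$ and rises to $1$ at $p\equiv\pi_t^{-1}(j)$. So for $p<j\leq p+n$ it equals $1$ exactly when $\pi_t^{-1}(j)\leq p$. Summing over $J$ gives the last claim.
\end{proof}

\subsection{Segments as bottlenecks}\label{sec:bottleneck}

An \emph{$s$-factor} is an integer function $y$ on the edges, with $0\leq y\leq m$ and with sum $s$ at every internal vertex. Any $s$ colours of a colouring add up to an $s$-factor. Let $y(J)$ be the sum of $y$ over the boundary edges in $J$. Let $f_s(J)$ be the maximum of $y(J)$ over all $s$-factors.

\begin{lemma}\label{lem:cut}
Let $J=[i,\pi_t(i)]$. Then $y_t^i(J)=f_t(J)$ and $f_{t-1}(J)+f_{t+1}(J)=2f_t(J)$.
\end{lemma}
\begin{proof}
Let $\ell$ be the $t$-segment starting at $i$. The other boundary vertices of $J$ lie on it or to its left. For an internal vertex $v$ on $\ell$, let $R_v$ be the set of edges leaving $v$ on the right of $\ell$. Let $N$ be the number of white minus the number of black internal vertices that lie on $\ell$ or to its left.

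Add up the vertex sums of an $s$-factor $y$ over these vertices, with signs. We obtain
\begin{equation}\label{eq:cut}
y(J)=sN-\sum_{v\in\ell\text{ white}}y(R_v)+\sum_{v\in\ell\text{ black}}y(R_v)
\ \leq\ sN+\sum_{v\in\ell\text{ black}}m(R_v).
\end{equation}

At a vertex $v$ on $\ell$, write $\ell=\ell(a,b)$ with $\sigma(a,b)=i$. If $v$ is white, the strands of $R_v$ lie in $[b+1,a+r-1]$. If $v$ is black, they lie in $[a+1,b-1]$. So $y_s^p$ gives equality in \eqref{eq:cut} provided that
\[
[a+1,b-1]\subseteq A_s(p)\subseteq[a,b]
\]
at every such $v$. For $i^-$ slightly less than $i$, the inequalities \eqref{eq:sigma} give
\[
A_{t-1}(i)=[a+1,b-1],\qquad A_t(i)=[a+1,b],\qquad A_{t+1}(i^-)=[a,b].
\]
This includes the cases $t=1$ and $t=r-1$. Hence $f_s(J)$ equals the right-hand side of \eqref{eq:cut} for $s=t-1,t,t+1$. That side is an affine function of $s$.
\end{proof}

\begin{proposition}\label{prp:rank}
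For all $t$ and all intervals $J$ with $|J|\leq n$, we have $f_t(J)=\rho_t(J)$.
\end{proposition}
\begin{proof}
We may assume $0<t<r$. Lemma \ref{lem:colouring} gives $f_t\geq\rho_t$, and clearly $f_t([i,j])\leq f_t([i+1,j])+1$. By induction on $|J|$, it remains to show that $f_t([i,j])\leq f_t([i+1,j])$ when $\pi_t(i)\leq j$.

Let $y$ attain $f_t([i,j])$. If $y$ vanishes on the boundary edge $i$, we are done. Otherwise compare it with $y'=y_t^i$, which does vanish there. Orient an edge from black to white if $y>y'$ on it, and from white to black if $y<y'$. Then $|y-y'|$ is a flow, conserved at internal vertices, with a source at $i$. It contains a directed path from $i$ to a boundary vertex $k$ at which $y=0$ and $y'=1$.

Changing $y'$ by one unit towards $y$ along this path gives a $t$-factor that uses $i$ instead of $k$. By Lemma \ref{lem:cut}, $y'$ is optimal on $[i,\pi_t(i)]$. So $k$ lies in that interval. Changing $y$ by one unit towards $y'$ along the same path then preserves $y([i,j])$ and makes $y$ vanish at $i$.
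\end{proof}

\subsection{Proof of Theorem \ref{thm:reduced}}\label{sec:promotion}

Put $\lambda_t(J):=\rho_t(J)-\rho_{t-1}(J)$. By Lemma \ref{lem:colouring}, $\lambda([p+1,j])$ is the content of $c_p$ on $[p+1,j]$. By Proposition \ref{prp:rank}, any $t$ colours of any colouring occur at most $\rho_t(J)$ times in $J$. Applied to the colours $1,\dots,t-1,t+1$ of $c_p$, this gives $\lambda_{t+1}(J)\leq\lambda_t(J)$. Hence $\lambda(J)$ is a partition, and it dominates every content on $J$.

In particular, the boundary of $c_p$, read from $p+1$, is the word of a rectangular standard tableau $T^{(p)}$. We claim that $\mathcal P(T^{(0)})=T^{(1)}$, and that the entry moving from row $t+1$ to row $t$ is $\pi_t(1)$.

Let $e_1,\dots,e_r$ be the unit vectors. The definition of $\rho_t$ and Corollary \ref{cor:fan} give
\begin{equation}\label{eq:slide}
\lambda([2,j])=\lambda([1,j])-e_{s_j},\qquad s_j:=1+\#\{t:\pi_t(1)\leq j\}.
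\end{equation}
Restrict $T^{(0)}$ to $[1,j]$, delete $1$ and rectify. We show by induction on $j$ that the vacated cell is the last cell of row $s_j$. This is clear for $j=1$.

Let $j>1$ and $s=s_{j-1}$. The row of the vacated cell increases by one if $j$ lies directly below that cell, in which case $j$ moves up. Otherwise the row is unchanged. There is nothing to prove if $s=r$. For $s<r$, the first case occurs exactly when
\begin{equation}\label{eq:tie}
\lambda_s([1,j])=\lambda_{s+1}([1,j]).
\end{equation}
If \eqref{eq:tie} holds, then $\lambda([1,j])-e_s$ is not a partition, so \eqref{eq:slide} forces $j=\pi_s(1)$. Conversely, if $j=\pi_s(1)$, then \eqref{eq:tie} follows from Lemma \ref{lem:cut} and Proposition \ref{prp:rank}. This completes the induction and proves the claim.

The same argument applies at every base point. With $T:=T^{(0)}$, we obtain $T^{(p)}=\mathcal P^p(T)$ and $\prom_t(T)=\trip_t(G)$. It follows that $\lambda(J)=\lambda_T(J)$ for all intervals $J\subseteq[1,n]$. The remaining assertions were shown in the first paragraph.\qed

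\section{The missing tableaux}\label{sec:missing}

We return to $r\geq6$ and combine Sections \ref{sec:obstruction} and \ref{sec:reduced} to prove Theorem \ref{thm:missing}.

\begin{proposition}\label{prp:factor}
If $w(T_\star)$ occurs as a consecutive subword of $w(T)$, then no web realizes $T$.
\end{proposition}
\begin{proof}
Suppose that $W$ realizes $T$. On the interval carrying the subword, the colouring with boundary $w(T)$ has the pattern
\[
(123,\ 125,\ \underbrace{135,\dots,135}_{r-4},\ 245,\ 356).
\]
Let $W'$ be given by Lemma \ref{lem:close}. On unions of blocks, the contents of its colourings are dominated by the shapes of $T_\star$. By Lemma \ref{lem:shapes}(2), no colouring of $W'$ has wide boundary or contains a matching with boundary $456$.

Consider the chains of the matching with boundary $245$ and one with boundary $135$. If $2$ were joined to $3$, an exchange would produce $345$ alongside $356$, which is (W1). So $1$ is joined to $2$, and an exchange produces $145$ and $235$.

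Now consider the chains of the matchings with boundaries $145$ and $356$. If $1$ were joined to $6$, an exchange would produce $456$. So $1$ is joined to $3$, and an exchange produces $345$ and $156$. Up to the order of the colours, the boundary is now $\xi$. This contradicts Proposition \ref{prp:planar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:missing}]
(1) The monomial $\xi$ occurs in $[H_1]$. So it suffices to show that it occurs in no fully reduced graph of type $\as$.

Suppose that it occurs in $G$. Split the boundary edges of $G$ into strands. By Theorem \ref{thm:reduced}, the resulting graph realizes a tableau $T$, and each $\lambda_T(J)$ is the content of a colouring. The edges of a block meet at one vertex, so they carry distinct colours. Hence the shape of $T$ on each block is a single column, and $T$ is one of the eight tableaux of Appendix \ref{app}.

The shapes of $T$ dominate the contents of $\xi$, so $T=T_\star$ by Lemma \ref{lem:shapes}(1). This contradicts Proposition \ref{prp:factor}.

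(2) A tableau is determined by its promotion permutations. By Theorem \ref{thm:reduced}, a fully reduced graph with $\trip_\bullet=\prom_\bullet(T)$ therefore realizes $T$. Now apply Proposition \ref{prp:factor} to $T=T_\star$.

(3) For the same reason, the word of every tableau in question avoids $w(T_\star)$. Cutting words into pieces of length $3r$, we see that at most
\[
r^{rd}\big(1-r^{-3r}\big)^{\lfloor d/3\rfloor}
\]
words of length $rd$ avoid it. By the hook length formula and Stirling's formula, the number of $r\times d$ standard tableaux is
\[
(rd)!\prod_{k=0}^{r-1}\frac{k!}{(d+k)!}\ \sim\ C_r\,r^{rd}\,d^{-(r^2-1)/2},\qquad C_r>0.
\]
The ratio of the two quantities decays exponentially in $d$.
\end{proof}

\appendix
\section{The tableaux of type $\as$}\label{app}

Let $r\geq6$. By Pieri's rule, $\dim\Inv(\as)$ is the number of semistandard tableaux with three rows of length $r$ and content $\as$. They are listed below, with exponents denoting repetition.
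\[
\begin{array}{c|lll}
&\text{row 1}&\text{row 2}&\text{row 3}\\\hline
S_1&1^{r-2}\,2\,2&2\,3^{r-2}\,4&5^{r-1}\,6\\
S_2&1^{r-2}\,2\,3&2\,2\,3^{r-3}\,4&5^{r-1}\,6\\
S_3&1^{r-2}\,2\,2&2\,3^{r-2}\,5&4\,5^{r-2}\,6\\
S_4&1^{r-2}\,2\,3&2\,2\,3^{r-3}\,5&4\,5^{r-2}\,6\\
S_5&1^{r-2}\,2\,2&2\,3^{r-3}\,4\,5&3\,5^{r-2}\,6\\
S_6&1^{r-2}\,2\,3&2\,2\,3^{r-4}\,4\,5&3\,5^{r-2}\,6\\
S_7&1^{r-2}\,3\,3&2\,2\,2\,3^{r-5}\,4\,5&3\,5^{r-2}\,6\\
S_8&1^{r-2}\,2\,4&2\,2\,3^{r-3}\,5&3\,5^{r-2}\,6
\end{array}
\]
To check the list, remove the letters in decreasing order. The letters $\leq4$ fill $(r,r)$ or $(r,r-1,1)$. The letters $\leq3$ fill $(r,r-1)$ in the first case, and $(r,r-1)$, $(r,r-2,1)$ or $(r-1,r-1,1)$ in the second. Removing the $3$s then leaves $2$, $2$, $3$ and $1$ possibilities, respectively.

\begin{lemma}\label{lem:eight}
We have $\dim\Inv(\as)=8$ and $\dim\K_1=7$.
\end{lemma}
\begin{proof}
The quotient by $\K_1$ is the invariant space in which $\Lambda^{r-2}\otimes\Lambda^3$ is replaced by its top summand. By Pieri's rule, its dimension counts the tableaux whose letters $1,2$ fill the shape $(r-2,3)$. The only one is $S_7$.
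\end{proof}

Standardizing and transposing $S_1,\dots,S_8$ gives exactly the $r\times3$ standard tableaux whose shape on each block is a column. We define $T_\star$ to be the one obtained from $S_6$. Its pattern is the list of columns of $S_6$. In the next lemma, intervals $J\subseteq[1,6]$ are identified with unions of blocks.

\begin{lemma}\label{lem:shapes}
\begin{enumerate}
\item Let $T$ be one of these eight standard tableaux. If $\lambda_T(J)$ dominates the content of $\xi$ on every $J$, then $T=T_\star$.
\item Let $(I_1,\dots,I_r)$ be a monomial of type $\as$ with all $|I_c|=3$. If its content on every $J$ is dominated by $\lambda_{T_\star}(J)$, then it is not wide, and no $I_c$ equals $456$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ come from $S_k$. Read the rows of $S_k$ from bottom to top, keeping only the letters in $J$. By Schensted's theorem, the first part of $\lambda_T(J)$ is the length of a longest strictly decreasing subword. The number of its non-zero parts is the length of a longest weakly increasing subword.

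(1) Since $\xi$ contains $123$, there must be a subword $3,2,1$. This leaves $S_5,\dots,S_8$. Since $\xi$ contains $345$, there must be a subword $5,4,3$. This leaves $S_6$ and $S_7$. Since $\xi$ contains $156$, the shape on $\{2,3,4\}$ has fewer than $r$ non-zero parts. This excludes $S_7$, which has the subword $2^3\,3^{r-3}$.

(2) The reading word of $S_6$ is
\[
3\,5^{r-2}\,6\ \ 2\,2\,3^{r-4}\,4\,5\ \ 1^{r-2}\,2\,3.
\]
The subwords $1^{r-2}\,2$ and $2^2\,3^{r-3}$ have length $r-1$, which excludes (W1) and (W2). The subword $3\,5^{r-1}$ has length $r$, which excludes $126$. There is no subword $4,3,2$ and no subword $6,5,4$, which excludes $234$ and $456$.
\end{proof}

\end{document}
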